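# Newton Meets Bingham: Parallel Hessian Sketching Without a Bias Floor

Claude

*Autonomous unpublished manuscript*

## Abstract

In the parallel Newton scheme of Romanov, Zhang and Pilanci, each of $q$ workers estimates $(H+\lambda I)^{-1}$ from an $m\times m$ Gaussian sketch of a $d\times d$ Hessian, and a server averages the results. Their guarantee of relative accuracy $\varepsilon$ needs $m\gtrsim\varepsilon^{-2}$, however many workers there are. We remove this requirement by replacing the sketched resolvent with a spherical integral and taking a weighted average. With probability $1-\delta$ the error is $O\big(\sqrt{(d+\log(1/\delta))/(mq)}\big)$, with no bias term and no factor $\log d$. The sketch size only has to exceed $\operatorname{tr}H^2(H+\lambda I)^{-2}+2$ by a constant factor. This quantity can be far smaller than the effective dimension, and a suitable size can be found from sketches alone. Lower bounds show that the rate and the threshold are optimal for estimators of this form, and that no plain average can be exactly unbiased. For the original estimator, we show that the worst-case bias has order $1/m$, and we confirm that the logarithm in its guarantee is unnecessary.

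## 1 Introduction

Let $F:\mathbb R^d\to\mathbb R$ be convex and twice differentiable, and let $\lambda>0$. Newton's method for
$$\min_\theta\ f(\theta):=F(\theta)+\tfrac\lambda2\|\theta\|^2$$
moves along $-W\nabla f(\theta)$, where $W=(H+\lambda I)^{-1}$ and $H=\nabla^2F(\theta)$. We study the model of Romanov, Zhang and Pilanci (2024), cited below as RZP. There are $q$ workers that do not communicate with one another. Each draws $S\in\mathbb R^{m\times d}$ with i.i.d. $\mathcal N(0,1/m)$ entries and sees the Hessian only through $SHS^\top$. A server combines their outputs into an estimate $\bar W$, whose error is
$$\bar{\mathcal E}:=(H+\lambda I)^{1/2}\,\bar W\,(H+\lambda I)^{1/2}-I .$$
Two notions of dimension will matter:
$$\mathsf d_1:=\operatorname{tr}H(H+\lambda I)^{-1},\qquad \mathsf d_2:=\operatorname{tr}H^2(H+\lambda I)^{-2}\le \mathsf d_1 .$$
The first is the usual effective dimension.

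**Marchenko–Pastur debiasing.** RZP average the matrices $S^\top(SHS^\top+\hat\lambda I)^{-1}S$, where $\hat\lambda$ solves
$$\tfrac1m\operatorname{tr}(SHS^\top+\hat\lambda I)^{-1}=1/\lambda .\tag{1}$$
Their main guarantee (Theorem 7) gives $\|\bar{\mathcal E}\|\le\varepsilon$ with probability $1-\delta$ when
$$m\ge1.5\,\mathsf d_1,\qquad m\ge \frac C{\varepsilon^2},\qquad q\ge C\,\frac{d\log d\,\log(1/\delta)}{m\varepsilon^2},\tag{2}$$
and $q,1/\delta,1/\varepsilon\le e^{O(d)}$. The middle condition comes from bias. It makes every worker's task grow with the required accuracy.

**Outline and Contributions:**

- Section 2 gives an exact formula for $W$ as a ratio of two expectations over a Gaussian sketch of any fixed size.
- Section 3 turns this formula into an adaptive procedure. Our main result, Theorem 3, replaces (2) by
$$m\ge\frac{\mathsf d_2+2}{1-\rho},\qquad q\ge C_\rho\,\frac{d+\log(1/\delta)}{m\varepsilon^2},$$
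for any fixed $\rho\in(0,1)$, with no further restriction. We also sharpen the analysis of the RZP estimator and prove lower bounds.
- Section 4 records the consequence for Newton's method.

*Remark 1.* Suppose $\lambda=1$ and $H$ has eigenvalues $k^{-a}$ with $1/2<a<1$. Then $\mathsf d_1\asymp d^{1-a}$, while $\mathsf d_2=O(1)$. Condition (2) asks for $m\gtrsim d^{1-a}+\varepsilon^{-2}$, whereas a constant $m$ suffices here.

### 1.1 Related Works

The idea of removing inversion bias by a self-normalized weighted average is due to Dereziński and Mahoney (2019). They use determinantal weights for subsampled finite-sum Hessians, with local sample sizes larger than $d$. Exact expectation formulas also hold when the sketch is drawn from a data-dependent determinantal distribution (Dereziński et al., 2020; Mutný et al., 2020). Our sketches are oblivious, and we need no factorization of $H$.

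For row sketches of a factored Hessian, Dereziński et al. (2021) and Niu et al. (2025) bound the bias that remains after rescaling. Liu and Schäfer (2026) reduce it to any fixed power of $d/m$ by resampling, for $m\gtrsim d$.

LeJeune et al. (2022) found the asymptotic equivalent of the sketched inverse. They allow negative regularization, and the equation $\mathsf d_2=m$ marks the boundary of their admissible range. The threshold therefore originates with them. We give a non-asymptotic guarantee above it that is uniform in $H$.

Our estimator uses the distribution of Bingham (1974). Its saddle-point analysis appears in Kume and Wood (2005) and, in random matrix theory, in Guionnet and Maïda (2005). We also use the second-moment calculation familiar from spin glasses, and trimming as in robust mean estimation (Lugosi and Mendelson, 2021).

## 2 Debiasing from Gaussian Sketches and Spherical Integrals

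Let $du$ be the uniform probability measure on the unit sphere of $\mathbb R^m$. Define
$$A:=\frac m\lambda SHS^\top,\qquad M:=\int uu^\top e^{-u^\top Au/2}\,du,\qquad \hat W:=\frac m\lambda\,\frac{S^\top MS}{\operatorname{tr}M}.\tag{3}$$

**Theorem 1.** *For every $m\ge1$ and $H\succeq0$, with $Z:=\det(I+H/\lambda)^{-1/2}$,*
$$\mathbb E[\operatorname{tr}M]=Z,\qquad \mathbb E[(\operatorname{tr}M)\,\hat W]=Z\,W .$$

*Proof.* For fixed $u$, the vector $x=\sqrt m\,S^\top u$ is standard Gaussian, and $u^\top Au=x^\top Hx/\lambda$. Multiplying its density by $e^{-x^\top Hx/(2\lambda)}$ gives $Z$ times the density of $\mathcal N(0,\lambda W)$. Integrate $1$ and $xx^\top/\lambda$, then average over $u$. ∎

Hence the average of independent copies of $\hat W$, weighted by $\operatorname{tr}M$, converges almost surely to $W$. For a single $u$ this is ordinary importance sampling, whose variance can be enormous. Our task is to show that integrating over $u$ controls the weights and makes one worker as useful as order $m$ independent samples.

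**Computing $M$.** The matrix $M$ is diagonal in an eigenbasis of $A$. If $a_1,\dots,a_m$ are the eigenvalues of $A$, then for any $\gamma>-\min_j a_j$,
$$M_{ii}=c_m\int_{\mathbb R}\frac{e^{(\gamma+\mathrm ix)/2}}{(a_i+\gamma+\mathrm ix)\prod_j(a_j+\gamma+\mathrm ix)^{1/2}}\,dx,\tag{4}$$
where $c_m>0$ depends only on $m$. To see this, write the Gaussian integral $\int z_i^2e^{-z^\top(A+\zeta I)z/2}dz$ in polar coordinates, and invert the Laplace transform in $\|z\|^2$ at the point $1$. A worker thus needs one eigendecomposition and $m$ scalar integrals, which we treat as exact.

**Relation to the Marchenko–Pastur correction.** Let $\hat\gamma=\hat\gamma(A)>-\lambda_{\min}(A)$ be the unique solution of
$$\operatorname{tr}(A+\hat\gamma I)^{-1}=1 .\tag{5}$$
This is the saddle point of the factor common to all the integrands in (4). Moreover, $\hat\lambda=\lambda\hat\gamma/m$ solves (1). So the RZP estimator is the saddle-point approximation of (3). We allow $\hat\gamma$ to be negative.

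## 3 An Adaptive Sketching and Weighting Procedure

Our standing condition is that, for some $\rho\in(0,1)$,
$$\mathsf d_2+2\le(1-\rho)\,m .\tag{6}$$
Algorithm 1 finds such an $m$. It uses the doubling search of RZP with a different test.

> **Algorithm 1 (sketch size).** For $m=m_0,2m_0,4m_0,\dots$, draw a sketch and compute
> $$\hat D(A):=m-2\hat\gamma(A/2)+\hat\gamma(A).$$
> Return the first $m$ for which $\hat D(A)\le m/4$.

> **Algorithm 2 (inverse Hessian).** Given $m,q,\rho,\delta$, set $n:=d+\lceil\log(5/\delta)\rceil$.
> 1. Worker $k$ draws a fresh sketch and computes $M_k$ and $\hat W^{(k)}$ by (3).
> 2. If $q\ge64n/\rho$, the server sets $\omega_k=0$ for the $n$ workers with the largest $\|M_k\|$, breaking ties at random. It sets $\omega_k=\operatorname{tr}M_k$ for the others.
> 3. If $q<64n/\rho$, it sets $\omega_k=\operatorname{tr}M_k/\|M_k\|$ for all $k$.
> 4. It returns $\bar W=\sum_k\omega_k\hat W^{(k)}\big/\sum_k\omega_k$.

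For a Newton step, each worker transmits only the vector $\hat W^{(k)}\nabla f$ and two scalars.

### 3.1 Non-Asymptotic Guarantees

The remaining theorems are proved in the appendix.

**Theorem 2.** *If $m_0\ge C(1+\log(1/\delta))$ for a large absolute constant $C$, then with probability at least $1-\delta$ Algorithm 1 returns $m$ with*
$$\max\{1.5\,\mathsf d_2,m_0\}\le m\le\max\{10\,\mathsf d_2,m_0\}.$$
*In particular, (6) holds with $\rho=1/4$.*

**Theorem 3 (main result).** *Let $H\succeq0$ and $\lambda>0$, and assume (6). There is a constant $C_\rho$, depending only on $\rho$, such that for all $\varepsilon,\delta\in(0,1)$ and all*
$$q\ge C_\rho\,\frac{d+\log(1/\delta)}{m\,\varepsilon^2},$$
*Algorithm 2 achieves $\|\bar{\mathcal E}\|\le\varepsilon$ with probability at least $1-\delta$.*

The same tools apply to the plain average of the RZP estimators
$$\hat W_\alpha:=S^\top\big(SHS^\top+\max\{\hat\lambda,\alpha\lambda\}I\big)^{-1}S .$$

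**Theorem 4.** *Let $\alpha,\rho>0$ and $\mathsf d_1\le(1-\alpha-\rho)m$. Let $\bar W$ be the average of $q$ independent copies of $\hat W_\alpha$, and set $n=d+\lceil\log(5/\delta)\rceil$. If $mq\ge n$, then with probability at least $1-\delta$,*
$$\|\bar{\mathcal E}\|\le C_{\alpha,\rho}\Big(\frac1m+\sqrt{\frac n{mq}}\Big).$$
*The first term is sharp: for $H=\lambda e_1e_1^\top$, we have $\mathbb E\,\bar{\mathcal E}_{11}=-(1+o(1))/(4m)$ as $m\to\infty$.*

*Remark 2.* RZP expected the factor $\log d$ in (2) to be removable, and Theorem 4 confirms this. Their floor is $\alpha=5/12$, for which the theorem covers $m\ge2\mathsf d_1$. Taking $\alpha=1/4$ covers $m\ge1.5\,\mathsf d_1$.

### 3.2 Lower Bounds

Call $\bar W$ a *sketched estimator* if $\bar W=\sum_{k\le q}S_k^\top K_kS_k$, where the matrices $K_k\succeq0$ are functions of $(S_jHS_j^\top)_{j\le q}$ and of independent randomness. The estimators in Theorems 3 and 4 have this form.

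**Theorem 5.** *There are absolute constants $c,C>0$ such that every sketched estimator satisfies the following.*

1. *Suppose $\dim\ker H=k\ge1$ and $\varepsilon,\delta\le c$. If $\Pr(\|\bar{\mathcal E}\|\le\varepsilon)\ge1-\delta$, then $q\ge c\,(k+\log(1/\delta))/(m\varepsilon^2)$.*
2. *Suppose $H$ is singular, $\mathsf d_2\ge\max\{16m,C\}$ and $q\le e^{c\,\mathsf d_2}$. Then $\|\bar{\mathcal E}\|\ge \mathsf d_2/(9\mathsf d_1)$ with probability at least $c$.*
3. *For all $m<d$ and all $q$, there is an $H$ with $\mathsf d_2<m$ such that $\|\bar{\mathcal E}\|\ge1/2$ with probability at least $c$.*

Part 1 matches the number of workers in Theorem 3 whenever $\operatorname{rank}H\le d/2$. Part 2 shows that $\mathsf d_2$ is the relevant scale for every singular Hessian. Part 3 shows that (6) cannot be weakened to $\mathsf d_2\le m$.

The next result explains why the server uses weights.

**Theorem 6.** *Let $m<d$, and let $S\in\mathbb R^{m\times d}$ have any law that does not depend on $H$. There is no measurable $\Phi$, with $\mathbb E\|\Phi(S,SHS^\top)\|$ locally integrable in $H$, such that $\mathbb E\,\Phi(S,SHS^\top)=(H+\lambda I)^{-1}$ for all $H\succ0$.*

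*Remark 3.* Our upper bounds rely on Gaussian sketches, and we have not optimized their dependence on $\rho$. Theorem 5 does not cover methods that try to reconstruct $H$ from the sketches.

## 4 Convergence of the Parallel Newton Method

Consider $\theta_t=\theta_{t-1}-\bar W_t\nabla f(\theta_{t-1})$ for $t\le t_*$, where each $\bar W_t$ comes from Algorithm 2 run with failure probability $\delta/t_*$. Let $\mathsf N_t=(\nabla f^\top(\nabla^2f)^{-1}\nabla f)^{1/2}(\theta_t)$ be the Newton decrement.

**Corollary 1.** *Suppose (6) holds at every iterate, and*
$$\eta:=\sqrt{C_\rho\,\frac{d+\log(t_*/\delta)}{mq}}\le\frac1{10}.$$
*With probability at least $1-\delta$, the following hold for all $t\le t_*$.*

1. *If $f$ is quadratic, then $f(\theta_t)-\min f\le\eta^{2t}(f(\theta_0)-\min f)$.*
2. *If $f$ is self-concordant and $\mathsf N_0\le1/10$, then $\mathsf N_t\le2\mathsf N_{t-1}(\eta+\mathsf N_{t-1})$.*

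*Proof.* Theorem 3 and a union bound give $\|\bar{\mathcal E}_t\|\le\eta$ for all $t$. For a quadratic, each step multiplies $(H+\lambda I)^{1/2}(\theta-\theta^\star)$ by $-\bar{\mathcal E}_t$, which proves part 1.

Part 2 is the usual inexact Newton estimate (cf. RZP, Theorem 8). The step has local norm $r\le(1+\eta)\mathsf N_{t-1}$. By self-concordance, at fraction $s$ of the step the Hessian lies within factors $(1-sr)^{\pm2}$ of its initial value (Nesterov, 2004, Theorem 4.1.6). Integrating along the step gives
$$\mathsf N_t\le\frac{\eta\,\mathsf N_{t-1}}{1-r}+\frac{r^2}{(1-r)^2}.$$
The claim follows by induction. ∎

The corresponding rate in RZP is $\eta=\tilde O\big(m^{-1/2}+\sqrt{d/(mq)}\big)$. Here $\eta\to0$ as $q\to\infty$ with the sketch size fixed.

# Appendix

## A Notation and Auxiliary Results

By scaling and rotation, assume $\lambda=1$ and $H=\operatorname{diag}(\tau_\ell)$. Put $p_\ell=\tau_\ell/(1+\tau_\ell)$ and $P=\operatorname{diag}(p_\ell)$, so that $\mathsf d_j=\operatorname{tr}P^j$. Let $G=\sqrt m\,S$, with standard Gaussian columns $g_\ell$. Then $A=GHG^\top$.

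Constants $c,C>0$ may change from line to line. They depend only on $\rho$, and in Appendix F also on $\alpha$. We write $K=(1\pm s)K'$ for $(1-s)K'\preceq K\preceq(1+s)K'$. For nets, Bernstein's inequality and Gaussian concentration, see Vershynin (2018).

Let $\langle\cdot\rangle$ denote expectation under the Bingham law, which is proportional to $e^{-u^\top Au/2}du$. Set
$$B=\langle uu^\top\rangle,\quad T=(A+\hat\gamma I)^{-1},\quad w=\frac{\operatorname{tr}M}Z,\quad \kappa=m\|B\|\in[1,m],\quad\gamma_0=m-\mathsf d_1 .$$
Fix a unit vector $v\in\mathbb R^d$; all bounds will be uniform in $v$. Let $b=(I+H)^{1/2}v$ and
$$X=b^\top G^\top BGb=b^\top\hat Wb,\qquad Y=b^\top G^\top TGb .$$
The proof of Theorem 1 shows that
$$\mathbb E\big[w\,\langle\varphi(G^\top u)\rangle\big]=\mathbb E\,\varphi(x),\qquad x\sim\mathcal N(0,W).\tag{7}$$
In particular, $\mathbb Ew=1$ and $\mathbb E[w(X-1)]=0$.

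Call an index $\ell$ *large* if $p_\ell^2>1/(1+\rho)$, and *small* otherwise. Small indices have $\tau_\ell\le C$. The number of large indices is at most $D:=(1+\rho)\mathsf d_2$, and (6) gives
$$D+2\le(1-\rho^2)m .\tag{8}$$

**Lemma 1.**

*(a) Suppose that a random variable $\xi$ satisfies*
$$\Pr(|\xi|>s)\le Ce^{-cm\min\{s,s^2\}}\qquad(s>0).\tag{9}$$
*Then, with new constants, $\mathbb E|\xi|\le C/\sqrt m$, and for $|\theta|\le cm$,*
$$\mathbb Ee^{\theta(\xi-\mathbb E\xi)}\le e^{C\theta^2/m}.\tag{10}$$

*(b) Let $E_1,\dots,E_q$ be i.i.d. symmetric $d\times d$ matrices, and let $n\ge d$. Suppose that for every unit $v$, the variable $\xi=v^\top E_1v$ satisfies (10) at $\theta=\pm c\sqrt{mn/q}$. Then with probability at least $1-2e^{-n}$,*
$$\Big\|\frac1q\sum_kE_k-\mathbb EE_1\Big\|\le C\sqrt{\frac n{mq}} .$$

*Proof.* (a) Integrating (9) gives $\mathbb E|\xi|^j\le C^j[(j/m)^{j/2}+(j/m)^j]$. A bound of the same form holds for $\xi-\mathbb E\xi$. Summing the exponential series gives (10).

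(b) By Chernoff's bound, each quadratic form of the centered average is at most $C\sqrt{n/(mq)}$ in absolute value, except with probability $2e^{-4n}$. Take a union bound over a $1/4$-net of size at most $9^d\le e^{3n}$. ∎

The next lemma is deterministic.

**Lemma 2.** *For every symmetric $A$:*

*(a) $\|B(A-\lambda_{\min}(A)I)\|\le C$.*

*(b) $\langle(u^\top Tu)\,uu^\top\rangle=\langle u^\top Tu\rangle\,T$, and $\langle u^\top Tu\rangle\ge1/m$.*

*(c) If $\|T\|\le L/m$ and $m$ is large enough in terms of $L$, then $B=(1\pm CL/\sqrt m)\,T$.*

*Proof.* Take $A=\operatorname{diag}(a_i)$ with $a_1$ smallest, and write $T=\operatorname{diag}(t_i)$. All the matrices in the statement are diagonal, by sign symmetry.

(a) For $i\ne1$, write $(u_1,u_i)=r(\cos\phi,\sin\phi)$ and condition on the other coordinates. With $z=(a_i-a_1)r^2$, the conditional mean of $(a_i-a_1)u_i^2$ is
$$\frac{z\int_0^{\pi/2}\sin^2\phi\;e^{-z\sin^2\phi/2}\,d\phi}{\int_0^{\pi/2}e^{-z\sin^2\phi/2}\,d\phi}.$$
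This is at most $1$ if $z\le1$. If $z>1$, the bounds $2\phi/\pi\le\sin\phi\le\phi$ show that the numerator is at most $Cz^{-1/2}$ and the denominator is at least $cz^{-1/2}$.

(b) By rotation invariance, $(u_i\partial_j-u_j\partial_i)(u_iu_je^{-u^\top Au/2})$ integrates to zero on the sphere. Hence
$$\langle u_i^2\rangle-\langle u_j^2\rangle=(a_j-a_i)\langle u_i^2u_j^2\rangle=(t_j^{-1}-t_i^{-1})\langle u_i^2u_j^2\rangle .$$
Multiply by $t_j$ and sum over $j$, using $\sum t_j=\sum u_j^2=1$. This gives $\langle u_i^2\,u^\top Tu\rangle=t_i\langle u^\top Tu\rangle$. The display also shows that $t_i$ and $\langle u_i^2\rangle$ are similarly ordered. Chebyshev's sum inequality then gives $\sum t_i\langle u_i^2\rangle\ge1/m$.

(c) Let $\sigma^2=\sum t_j^2\ge1/m$ and $s_j=t_j/\sigma\le L/\sqrt m$, so that $\sum s_j^2=1$. Use (4) with $\gamma=\hat\gamma$ and $x=y/\sigma$. Up to a factor independent of $i$,
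$$B_{ii}\propto t_i\int\frac{\psi(y)}{1+\mathrm iys_i}\,dy,\qquad \psi(y)=\prod_je^{\mathrm iys_j/2}(1+\mathrm iys_j)^{-1/2}.$$
Once all $s_j^2\le1/8$, concavity of the logarithm gives $|\psi(y)|\le(1+y^2/8)^{-2}$. Also $\log\psi(y)=-y^2/4+O(|y|^3L/\sqrt m)$. By dominated convergence, $\int\psi\ge1$ for large $m$. The factor $(1+\mathrm iys_i)^{-1}$ changes the integral by at most $s_i\int|y\psi(y)|\,dy\le CL/\sqrt m$. The claim follows because $\operatorname{tr}B=\operatorname{tr}T=1$. ∎

## B Moments of the Weights

**Lemma 3.** *Under (6), there is $\nu=\nu(\rho)>0$ such that*
$$\mathbb Ew^2\le\frac1\rho,\qquad \mathbb E[w^2(X-1)^2]\le\frac2{\rho^2m},\qquad\mathbb Ew^{2+\nu}\le C .$$

*Proof.* Let $u_1,u_2,u_3$ be independent uniform unit vectors. Let $Q_j$ be the Gram matrix of the first $j$ of them, and put $r=u_1^\top u_2$. Integrating over each column of $G$ gives
$$\Lambda_j:=Z^{-j}\,\mathbb E_G\prod_{a\le j}e^{-u_a^\top Au_a/2}=\prod_\ell\det\big((1-p_\ell)I+p_\ell Q_j\big)^{-1/2}.$$
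We use two elementary facts. First, $1-ax\ge(1-x)^a$ for $a,x\in[0,1]$. Second, if $z$ is the projection of a uniform unit vector onto a fixed plane, then $\|z\|^2\sim\mathrm{Beta}(1,\frac{m-2}2)$. Therefore, for $0\le s<m-2$,
$$\mathbb E(1-r^2)^{-s/2}\le\mathbb E(1-\|z\|^2)^{-s/2}=\frac{m-2}{m-2-s}.\tag{11}$$

*First bound.* We have $\Lambda_2=\prod_\ell(1-p_\ell^2r^2)^{-1/2}\le(1-r^2)^{-\mathsf d_2/2}$. By (6) and (11), $\mathbb Ew^2=\mathbb E\Lambda_2\le1/\rho$.

*Second bound.* Given $u_1,u_2$, let $\tilde{\mathbb E}$ denote expectation under the law of $G$ tilted by $e^{-(u_1^\top Au_1+u_2^\top Au_2)/2}$. The columns remain independent centered Gaussians. The pair $\sqrt{1+\tau_\ell}\,(g_\ell^\top u_1,g_\ell^\top u_2)$ has covariance
$$\Sigma_\ell=Q_2\big((1-p_\ell)I+p_\ell Q_2\big)^{-1}.$$
Its eigenvectors are $(1,\pm1)$, and its eigenvalues $(1\pm r)/(1\pm p_\ell r)$ lie within $|r|$ of $1$.

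The variables $y_a=u_a^\top Gb$ have covariance $\Sigma=\sum_\ell v_\ell^2\Sigma_\ell$, so $\Sigma_{11}=\Sigma_{22}$ and $|\Sigma_{11}-1|+|\Sigma_{12}|\le|r|$. By Wick's formula,
$$\tilde{\mathbb E}(y_1^2-1)(y_2^2-1)=(\Sigma_{11}-1)^2+2\Sigma_{12}^2\le2r^2 .$$
Since $r^2\sim\mathrm{Beta}(\frac12,\frac{m-1}2)$, we obtain
$$\mathbb E[w^2(X-1)^2]\le2\,\mathbb E\big[r^2(1-r^2)^{-\mathsf d_2/2}\big]=\frac{2\,\mathbb E(1-r^2)^{-\mathsf d_2/2}}{m-\mathsf d_2}\le\frac2{\rho^2m}.$$

*Third bound.* For $0<\nu\le1$, Jensen's inequality gives
$$\mathbb Ew^{2+\nu}=\mathbb E[\Lambda_2\,\tilde{\mathbb E}w^\nu]\le\mathbb E[\Lambda_2(\tilde{\mathbb E}w)^\nu],\qquad\text{where}\quad \tilde{\mathbb E}w=\mathbb E_{u_3}[\Lambda_3/\Lambda_2].$$
Let $z=Q_2^{-1/2}(u_1^\top u_3,u_2^\top u_3)^\top$. This is the projection of $u_3$ onto the span of $u_1,u_2$, in orthonormal coordinates. Taking Schur complements,
$$\frac{\Lambda_3}{\Lambda_2}=\prod_\ell\big(1-p_\ell^2\,z^\top\Sigma_\ell z\big)^{-1/2},\qquad p_\ell^2\|\Sigma_\ell\|\le\min\{p_\ell,\,(1+|r|)p_\ell^2\}.$$
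If $|r|\le\rho$, the product is at most $(1-\|z\|^2)^{-D/2}$. Then $\tilde{\mathbb E}w\le\rho^{-2}$ by (8) and (11).

For arbitrary $r$, the large indices contribute at most $(1-\|z\|^2)^{-D/2}$, and each small index contributes at most $e^{Cp_\ell^2}$. Hence $\tilde{\mathbb E}w\le\rho^{-2}e^{Cm}$. Moreover,
$$\mathbb E[\Lambda_2\mathbf 1_{|r|>\rho}]\le(1-\rho^2)^{\rho m/4}\,\mathbb E(1-r^2)^{-(\mathsf d_2+\rho m/2)/2}\le\frac2\rho\,e^{-\rho^3m/4}.$$
Thus $\mathbb Ew^{2+\nu}\le\rho^{-3}(1+2e^{C\nu m-\rho^3m/4})$, which is bounded if $\nu$ is small. ∎

## C Non-Asymptotic Random Matrix Theory Results

**Lemma 4.** *For all $H\succeq0$, $m\ge1$ and $t>0$, with probability at least $1-6e^{-t}$,*
$$\lambda_{\min}(A)\ge \mathsf d_1+\mathsf d_2-2\sqrt{m\mathsf d_2}-8\big(\sqrt{(m+\mathsf d_2)t}+t\big).$$

*Proof.* We use Gordon's comparison theorem, in the form given by Thrampoulidis et al. (2015). For $u,z$ ranging over compact sets, a continuous $\psi$, and independent standard Gaussian vectors $g,h$,
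$$\Pr\Big(\min_u\max_z\,[u^\top Gz+\psi(u,z)]<x\Big)\le2\Pr\Big(\min_u\max_z\,[\|z\|g^\top u+\|u\|h^\top z+\psi(u,z)]\le x\Big).$$
Let $u$ range over the unit sphere and $z$ over a ball in the range of $H$. Take $\psi=-z^\top H^+z/2$, so that $u^\top Gz+\psi\le u^\top Au/2$. On the right, choose $z=Ph$ whenever it lies in the ball, and let the radius tend to infinity. Since $PH^+P=P-P^2$,
$$\Pr(\lambda_{\min}(A)<x)\le2\Pr\big(h^\top(P+P^2)h-2\|Ph\|\,\|g\|\le x\big).$$
Each of the following standard bounds fails with probability at most $e^{-t}$:
$$h^\top(P+P^2)h\ge \mathsf d_1+\mathsf d_2-4\sqrt{\mathsf d_2t},\qquad\|Ph\|\le\sqrt{\mathsf d_2}+\sqrt{2t},\qquad\|g\|\le\sqrt m+\sqrt{2t}.$$
Substituting them proves the lemma. ∎

Split $H=H_0+H_1$ and $b=b_0+b_1$ into small and large indices, respectively. Put $A_i=GH_iG^\top$ and $\Delta=A_0-(\operatorname{tr}H_0)I$. We have $\|b_0\|\le C$ and $b_1b_1^\top\preceq2H_1$. Consequently, for every $K\succeq0$,
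$$b^\top G^\top KGb\le2\|K\|\,\|Gb_0\|^2+4\|K^{1/2}A_1K^{1/2}\| .\tag{12}$$

Assume (6) for the rest of this section. Then $\|H_0\|\le C$ and $\|H_0\|_F^2\le Cm$. Bernstein's inequality on a net controls $\|\Delta\|$. Also $\|GH_0\|\le\|H_0\|_F+\|H_0\|(\sqrt m+t)$ except with probability $e^{-t^2/2}$. Together with a chi-square bound, these give
$$U:=\frac{\|\Delta\|+\|GH_0\|^2+\|Gb_0\|^2}m,\qquad\Pr(U>s)\le e^{-cms}\quad(s\ge C).\tag{13}$$

**Lemma 5.** *For $0<s\le1$, with probability at least $1-Ce^{-cms^2}$,*
$$|\hat\gamma-\gamma_0|\le sm,\qquad|X-1|\le s,\qquad|Y-1|\le s,\qquad\kappa\le C .$$

*Proof.* By enlarging $C$, we may assume that $ms^2$, and hence $m$, exceeds any given constant.

*Step 1: a good set.* Let $\mathcal G$ be the set of matrices $G$ such that

- $A+\gamma_0I\succeq cmI$;
- $U\le C$;
- $\|Gy\|\ge c\sqrt m\,\|y\|$ for all $y$ supported on the large indices.

Then $\Pr(\mathcal G)\ge1-Ce^{-cm}$. The first condition follows from Lemma 4 with $t$ a small multiple of $m$, because
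$$\gamma_0+\mathsf d_1+\mathsf d_2-2\sqrt{m\mathsf d_2}=(\sqrt m-\sqrt{\mathsf d_2})^2\ge(1-\sqrt{1-\rho})^2m .$$
The second follows from (13). The third follows from (8) and the usual bound on the least singular value of a tall Gaussian matrix.

*Step 2: Lipschitz bounds.* On $\mathcal G$, define
$$R=(A+\gamma_0I)^{-1},\qquad f_1=\operatorname{tr}R,\qquad f_2=b^\top G^\top RGb,\qquad x=RGb,\qquad y=b-HG^\top x .$$
We have $\|R\|\le C/m$. Moreover,
$$\gamma_0+\operatorname{tr}H_0=m-\sum_{\rm large}p_\ell+\sum_{\rm small}(1+\tau_\ell)p_\ell^2\in[0,Cm],$$
so $\|A_0+\gamma_0I\|\le Cm$. Since $A_1=R^{-1}-(A_0+\gamma_0I)$, both $\|A_1R\|$ and $\|R^{1/2}A_1R^{1/2}\|$ are at most $C$. By (12), $f_2\le C$. Hence $\|x\|^2\le\|R\|f_2\le C/m$.

The small part $y_0=b_0-H_0G^\top x$ has norm at most $C$. Since $Gy=\gamma_0x$, the large part satisfies
$$Gy_1=(A_0+\gamma_0I)x-Gb_0 .$$
The right side has norm at most $C\sqrt m$, so $\|y\|\le C$. Similarly, $\|H_0G^\top R\|\le C/\sqrt m$ and $G(H_1G^\top R)=A_1R$, so $\|HG^\top R\|\le C/\sqrt m$.

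Let $G,G'\in\mathcal G$, with primes marking the quantities attached to $G'$. Expanding, and using $Gy=\gamma_0x$ and $G'y'=\gamma_0x'$, gives the identities
$$\begin{aligned}f_1-f_1'&=\operatorname{tr}[R(G'-G)HG'^\top R']+\operatorname{tr}[RGH(G'-G)^\top R'],\\ f_2-f_2'&=x^\top(G-G')y'+x'^\top(G-G')y .\end{aligned}$$
Since $\|R\|_F\le C/\sqrt m$, both functions are $C/\sqrt m$-Lipschitz on $\mathcal G$ in Frobenius norm. Extend them to all matrices with the same Lipschitz constant. Gaussian concentration gives
$$\Pr(|f_i-\mathbb Ef_i|>t)\le2e^{-cmt^2}.\tag{14}$$

*Step 3: locating the means.* Let $J=\big\langle\exp\big(|u^\top Au-\mathsf d_1|/(4\sqrt m)\big)\big\rangle$. By (7), with $h$ standard Gaussian,
$$\mathbb E[wJ]=\mathbb E\exp\big(|h^\top Ph-\mathsf d_1|/(4\sqrt m)\big)\le C,$$
because $\|P\|\le1$ and $\operatorname{tr}P^2\le m$. Lemma 3 and the Paley–Zygmund inequality give $\Pr(w\ge1/2)\ge\rho/4$. Apply Markov's inequality to $wJ$ and to $w^2(X-1)^2$. It follows that, with probability at least $\rho/8$,
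$$G\in\mathcal G,\qquad J\le C,\qquad|X-1|\le C/\sqrt m .\tag{15}$$

Now $\gamma_0-\hat\gamma=\operatorname{tr}(AT)-\mathsf d_1$. By Lemma 2(b), this is the mean of $u^\top Au-\mathsf d_1$ under a probability measure whose density with respect to the Bingham law is at most $m\|T\|$. Jensen's inequality gives
$$|\hat\gamma-\gamma_0|\le4\sqrt m\,\log(m\|T\|J).\tag{16}$$
Work on the event (15). As $\|T\|\le1$, the right side of (16) is $O(\sqrt m\log m)$. Since $A+\gamma_0I\succeq cmI$, this implies $\|T\|\le C/m$. A second use of (16) gives $|\hat\gamma-\gamma_0|\le C\sqrt m$.

Therefore $T=(1\pm C/\sqrt m)R$, and Lemma 2(c) gives $B=(1\pm C/\sqrt m)R$. Since $\operatorname{tr}T=1$ and $|X-1|\le C/\sqrt m$, both $f_i$ lie within $C/\sqrt m$ of $1$. This happens with probability at least $\rho/8$, so (14) forces $|\mathbb Ef_i-1|\le C/\sqrt m$.

*Step 4: conclusion.* Let $s'$ be a small constant multiple of $s$. With probability at least $1-Ce^{-cms^2}$, we have $G\in\mathcal G$ and $|f_i-1|\le s'$ for $i=1,2$. By Cauchy–Schwarz, the map $\gamma\mapsto1/\operatorname{tr}(A+\gamma I)^{-1}$ has derivative at least $1/m$. Hence
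$$|\hat\gamma-\gamma_0|\le m\,|1/f_1-1|\le2ms' .$$
It follows that $T=(1\pm Cs')R$ and, by Lemma 2(c), that $B=(1\pm C/\sqrt m)T$. These imply all four claims. ∎

**Lemma 6.** *The variable $V:=|X-1|/\kappa$ satisfies (9). The variable $N:=w\kappa=m\|M\|/Z$ satisfies $\mathbb EN^{2+\nu/2}\le C$.*

*Proof.* By (8), $A_1$ is singular, so $\lambda_{\min}(A)\le\operatorname{tr}H_0+\|\Delta\|$. Thus
$$A_1=A-A_0\preceq A-\lambda_{\min}(A)I+2\|\Delta\|I .$$
Since $B$ commutes with $A$, Lemma 2(a) and (12) give $X\le C+C\kappa U$. Hence $V\le C+CU$. Now (9) follows from (13) for $s\ge C$ and from Lemma 5 for $s\le1$. For intermediate $s$, use the bound at $s=1$ and decrease $c$.

We have $\kappa\le m$ and $\Pr(\kappa>C)\le Ce^{-cm}$, so every fixed moment of $\kappa$ is bounded. Hölder's inequality and Lemma 3 give the second claim. ∎

## D Proof of Theorem 2

Define
$$D_*:=\sum_\ell\Big(\frac{2\tau_\ell}{\tau_\ell+2}-\frac{\tau_\ell}{\tau_\ell+1}\Big)=\sum_\ell\frac{\tau_\ell^2}{(\tau_\ell+1)(\tau_\ell+2)}\in[\mathsf d_2/2,\ \mathsf d_2].$$
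Suppose $m\ge24$ and $\mathsf d_2\le2m/3$. Then (6) holds with $\rho=1/4$ for both $H$ and $H/2$. Applying Lemma 5 to each gives
$$\Pr\big(|\hat D(A)-D_*|>m/30\big)\le Ce^{-cm}.\tag{17}$$
So if $m\ge5\mathsf d_2$, the test accepts except with probability $Ce^{-cm}$.

Next, $h(s)=\hat\gamma(sA)$ is convex, because its epigraph
$$\{(s,\gamma):\ sA+\gamma I\succ0,\ \operatorname{tr}(sA+\gamma I)^{-1}\le1\}$$
is convex. Hence $\frac d{ds}\hat D(sA)=h'(s)-h'(s/2)\ge0$ for $s>0$.

If $m<1.5\,\mathsf d_2$, choose $s<1$ so that the value of $\mathsf d_2$ for $sH$ is $2m/3$. Applying (17) to $sH$ gives
$$\hat D(A)\ge\hat D(sA)\ge m/3-m/30>m/4$$
except with probability $Ce^{-cm}$, so the test rejects. Summing the failure probabilities over $m=2^jm_0$ finishes the proof. ∎

## E Proof of Theorem 3

Since $n\le C(d+\log(1/\delta))$ and $5e^{-n}\le\delta$, it suffices to prove that whenever $mq\ge Cn$,
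$$\Pr\Big(\|\bar{\mathcal E}\|>C\sqrt{n/(mq)}\Big)\le5e^{-n}.\tag{18}$$
Let $\mathcal E_k=(I+H)^{1/2}\hat W^{(k)}(I+H)^{1/2}-I$. Then $v^\top\mathcal E_kv=X_k-1$ and $\bar{\mathcal E}=\sum\omega_k\mathcal E_k/\sum\omega_k$. We may rescale all the weights by a common factor.

**Case 1: $q<64n/\rho$.** Take $\omega_k=1/\kappa_k$. By Lemma 6, the quadratic forms of $\omega_k\mathcal E_k$ satisfy (9). Lemma 1 applies because $\sqrt{mn/q}\le m$. With probability at least $1-2e^{-n}$,
$$\Big\|\frac1q\sum_k\omega_k\mathcal E_k\Big\|\le\frac C{\sqrt m}+C\sqrt{\frac n{mq}}\le C'\sqrt{\frac n{mq}},$$
where the last step uses $q<64n/\rho$.

For the denominator, choose $C$ so large that $\Pr(\kappa>C)\le\frac14e^{-cm}$. Lemma 5 permits this for large $m$, and for $m\le C$ the probability is zero. The chance that at least half of the $\kappa_k$ exceed $C$ is at most
$$2^q\big(\tfrac14e^{-cm}\big)^{q/2}=e^{-cmq/2}\le e^{-n}.$$
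Outside this event, $\frac1q\sum\omega_k\ge1/(2C)$. This proves (18).

**Case 2: $q\ge64n/\rho$.** The retained workers have $\omega_k=w_k$.

*Conditioning.* Rank the workers by $N_k$, using independent uniform variables to break ties. Let $\Pi_k$ be the conditional probability, given worker $k$, that an independent copy outranks it. The $\Pi_k$ are i.i.d. uniform on $[0,1]$, and the algorithm discards the $n$ smallest. Let $\pi$ be the $n$-th smallest. With probability at least $1-2e^{-n}$,
$$\frac n{e^2q}\le\pi\le\frac{4n}q\le\frac\rho{16}.\tag{19}$$
Indeed, the lower bound fails with probability at most $\binom qn(n/(e^2q))^n\le e^{-n}$. By the binomial Chernoff bound, the upper bound fails with probability at most $e^{-9n/8}$.

Condition on the set of discarded workers and on a value of $\pi$ satisfying (19). The remaining $q'=q-n\ge q/2$ workers are then i.i.d., each with the original law conditioned on $\Pi>\pi$. Write $\mathbb E_\pi$ for expectation under this law. For nonnegative variables, $\mathbb E_\pi\le2\mathbb E$. Markov's inequality and Lemma 6 give $\Pi\le C/N^2$, so every retained worker satisfies
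$$N\le C\sqrt{q/n}.\tag{20}$$

*Bias.* Let $\xi=w(X-1)$. Since $\mathbb E\xi=0$ exactly, Cauchy–Schwarz and Lemma 3 give
$$|\mathbb E_\pi\xi|\le2\,\big|\mathbb E[\xi\mathbf 1_{\Pi\le\pi}]\big|\le2\sqrt{\pi\,\mathbb E\xi^2}\le C\sqrt{\frac n{mq}} .\tag{21}$$

*Fluctuations.* We have $|\xi|=NV$. Let $|\theta|=c\sqrt{mn/q'}$. By (20), $|\theta\xi|\le c'\sqrt m\,V$ for a retained worker, where $c'$ can be made as small as we like by decreasing $c$. Therefore
$$\mathbb E_\pi\big[\xi^2e^{|\theta\xi|}\big]\le\frac2m\,\mathbb E\Big[N^2\,(\sqrt m\,V)^2e^{c'\sqrt m\,V}\Big]\le\frac Cm .$$
The last step is Hölder's inequality. It uses the bounds $\mathbb EN^{2+\nu/2}\le C$ and $\Pr(\sqrt m\,V>s)\le Ce^{-cs}$, both from Lemma 6.

The inequality $e^x\le1+x+x^2e^{|x|}/2$ now gives (10) under $\mathbb E_\pi$. By Lemma 1(b) and (21), with conditional probability at least $1-2e^{-n}$,
$$\Big\|\frac1{q'}\sum_{\rm retained}w_k\mathcal E_k\Big\|\le C\sqrt{\frac n{mq}} .$$

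*Denominator.* Lemma 3 and (19) give $\mathbb E_\pi w\ge1-\sqrt{\pi/\rho}\ge3/4$ and $\mathbb E_\pi w^2\le2/\rho$. Chernoff's bound, with $e^{-x}\le1-x+x^2/2$ for $x\ge0$, gives
$$\Pr{}_\pi\Big(\frac1{q'}\sum_{\rm retained}w_k\le\frac14\Big)\le\exp\Big(-\frac{q'(1/2)^2}{2\,\mathbb E_\pi w^2}\Big)\le e^{-q'\rho/16}\le e^{-n}.$$
The failure probabilities sum to at most $5e^{-n}$, which proves (18). ∎

## F Proof of Theorem 4

Let $K=(A+\max\{\hat\gamma,\alpha m\}I)^{-1}$, so that $\hat W_\alpha=G^\top KG$. Then $\|K\|\le1/(\alpha m)$, $\|K^{1/2}AK^{1/2}\|\le1$ and $\operatorname{tr}K\le1$.

*Fluctuations.* If $m\ge2/\alpha$, then (6) holds and $\gamma_0\ge(\alpha+\rho)m$. By Lemma 5, $\hat\gamma>\alpha m$, and hence $K=T$, except with probability $Ce^{-cm}$. Thus $\xi=b^\top\hat W_\alpha b-1$ satisfies (9) for $s\le1$. For $m<2/\alpha$, both statements hold trivially after enlarging $C$.

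For all $m$, inequality (12) gives $|\xi|\le5+2\|Gb_0\|^2/(\alpha m)$. This extends (9) to all $s$. By Lemma 1, $\|\bar{\mathcal E}-\mathbb E\bar{\mathcal E}\|\le C\sqrt{n/(mq)}$ with probability at least $1-2e^{-n}$.

*Bias.* Changing the sign of a column of $G$ leaves $K$ unchanged, so $\mathbb E\bar{\mathcal E}$ is diagonal. Fix $\ell$, and write $g=g_\ell$ and $\tau=\tau_\ell$. Differentiating (5) gives $\nabla_g\hat\gamma=-2\tau T^2g/\operatorname{tr}T^2$.

The map $g\mapsto Kg$ is locally Lipschitz with polynomially bounded derivative. Gaussian integration by parts gives $\mathbb E\,g^\top Kg=\mathbb E\operatorname{div}_g(Kg)$, which rearranges to
$$\mathbb E\bar{\mathcal E}_{\ell\ell}=\mathbb E\Big[(\operatorname{tr}K-1)(1-\tau g^\top Kg)-\tau g^\top K^2g+2\cdot\mathbf 1_{\hat\gamma>\alpha m}\frac{\tau g^\top K^4g}{\operatorname{tr}K^2}\Big].\tag{22}$$
Since $\tau gg^\top\preceq A$, we have $0\le\tau g^\top Kg\le1$. The first term is therefore bounded by $1$ in absolute value, and it vanishes unless $\hat\gamma<\alpha m$. For the other two,
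$$\frac{\tau g^\top K^4g}{\operatorname{tr}K^2}\le\tau g^\top K^2g\le\frac1{\alpha m}.$$
Hence $\|\mathbb E\bar{\mathcal E}\|\le Ce^{-cm}+1/(\alpha m)\le C/m$.

*Sharpness.* Let $H=e_1e_1^\top$, $\ell=1$ and $\chi=\|g_1\|^2$. Equation (5) becomes $(m-1)/\hat\gamma+1/(\chi+\hat\gamma)=1$, so $\hat\gamma\in[m-1,m]$. For large $m$, the first term of (22) vanishes. The third is $O(m^{-2})$, because $\operatorname{tr}K^2\ge1/m$. The second is $-\chi/(\chi+\hat\gamma)^2$, whose mean is $-(1+o(1))/(4m)$ by bounded convergence. ∎

## G Proof of Theorem 5

After rescaling the $K_j$, write $\bar W=\sum_jG_j^\top K_jG_j$. The columns of $G_j$ indexed by $\ker H$ are independent of all the sketched Hessians. Conditionally on these Hessians and on the $K_j$, the kernel block of $\bar{\mathcal E}+I$ therefore has the law of
$$\sum_{i=1}^{mq}\beta_ih_ih_i^\top .$$
Here the $\beta_i\ge0$ are the eigenvalues of the $K_j$, and the $h_i$ are i.i.d. $\mathcal N(0,I_k)$. Let $\zeta=\sum\beta_ih_{i1}^2$ be the first diagonal entry, and let $\chi=\sum h_{i1}^2\sim\chi^2_{mq}$. On the event $\|\bar{\mathcal E}\|\le\varepsilon$, we have $|\zeta-1|\le\varepsilon$.

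*Part 1.* Given $(h_{i1})_i$, the other $k-1$ entries of the first column are independent centered Gaussians. Their variance is $\sum\beta_i^2h_{i1}^2\ge\zeta^2/\chi$. So with probability bounded below by an absolute constant, their squared norm is at least $(k-1)\zeta^2/(4mq)$. For small $\varepsilon$ and $\delta$, this forces $mq\ge(k-1)/(16\varepsilon^2)$.

Next, $\zeta/\chi$ is independent of $\chi$. Given $\zeta/\chi$, the condition $|\zeta-1|\le\varepsilon$ excludes at least one of the events
$$\{\chi\le(1-2\varepsilon)mq\},\qquad\{\chi\ge(1+2\varepsilon)mq\}.$$
For $\varepsilon\le1/4$, each has probability at least $ce^{-Cmq\varepsilon^2}$, by the standard lower bounds on chi-square tails. Thus $mq\ge c\log(1/\delta)/\varepsilon^2$ for small $\delta$. The two bounds together prove part 1.

*Parts 2 and 3.* Let $\beta=\sum\beta_i$ and $a=\min_j\lambda_{\min}(G_jHG_j^\top)$. Then
$$a\beta\le\operatorname{tr}(H\bar W)\le(1+\|\bar{\mathcal E}\|)\,\mathsf d_1 .$$
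Conditionally, $\zeta-\beta$ is centered, and its fourth moment is at most $15$ times its squared variance. Hence $\zeta\le\beta$ with conditional probability at least an absolute constant. On that event $1-\|\bar{\mathcal E}\|\le\beta$, and so
$$\|\bar{\mathcal E}\|\ge\frac{a-\mathsf d_1}{a+\mathsf d_1}.\tag{23}$$

For part 2, apply Lemma 4 with $t$ a small multiple of $\mathsf d_2$, and take a union bound over the workers. This gives $a\ge\mathsf d_1+\mathsf d_2/4$ with probability at least $1/2$. The right side of (23) is then at least $\mathsf d_2/(9\mathsf d_1)$.

For part 3, let $H$ be $\tau$ times a projection of rank $m$, so that $\mathsf d_2\le\mathsf d_1<m$. The variable $a/\tau$ is almost surely positive, and its law does not depend on $\tau$. For large $\tau$, we therefore have $a\ge3m$ with probability at least $1/2$. Now apply (23). ∎

## H Proof of Theorem 6

On symmetric matrices, let $\partial$ be the matrix of operators $\frac{1+\delta_{ij}}2\,\partial/\partial H_{ij}$, and put $\mathcal D=\det\partial$. The operator $\mathcal D$ is invariant under orthogonal conjugation of $H$.

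Fix $S$. Since $m<d$, we may choose coordinates in which $Se_d=0$. Then $SHS^\top$ does not depend on the last row and column of $H$. Every term of $\mathcal D$ contains a derivative with respect to one of those entries. Hence
$$\int\Phi(S,SHS^\top)\,\mathcal D\psi(H)\,dH=0$$
for each smooth $\psi$ compactly supported in $\{H\succ0\}$ and almost every $S$. If $\Phi$ were unbiased, Fubini's theorem would give $\mathcal D(H+\lambda I)^{-1}=0$ entrywise.

The symmetric Cayley identity (see Caracciolo et al., 2013) states that
$$\mathcal D(\det K)^s=s\big(s+\tfrac12\big)\cdots\big(s+\tfrac{d-1}2\big)(\det K)^{s-1}\qquad(K\succ0).$$
Differentiating at $s=0$ gives $\mathcal D\log\det K=c_d/\det K$ with $c_d>0$. Since $\partial\log\det K=K^{-1}$, applying $\partial$ gives
$$\mathcal DK^{-1}=-c_d\,K^{-1}/\det K\ne0 .$$
Taking $K=H+\lambda I$ yields a contradiction. ∎
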